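# The pseudo-bifurcation of solitons in linearly coupled Bose-Einstein condensates with mismatched optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two tunnel-coupled self-attractive Bose-Einstein condensates (BECs) in optical lattices (OLs) with phase mismatch $\Delta$. Gubeskys and Malomed observed numerically that, at $\Delta=\pi$, the asymmetric solitons approach the quasi-symmetric (QS) ones without merging with them, and called this a *pseudo-bifurcation*. We prove that at $\Delta=\pi$ every ground state is asymmetric, for all values of the lattice depth, coupling constant and norm $N$. For $N\to0$ we derive the exact leading behavior of the asymmetry ratio, $\Theta\sim\mathcal A N^{-1}e^{-N_*/N}$, of the energy gap between the two branches, and of the instability growth rate of the QS solitons. The prefactors are proved to be positive for every depth and coupling. At strong coupling, the asymmetry decays only as the inverse coupling constant. Finally, except possibly at isolated lattice depths, a detuning $|\pi-\Delta|$ of order $e^{-N_*/N}$ restores a true supercritical bifurcation. Its critical norm vanishes like $1/\ln(1/|\pi-\Delta|)$ as $\Delta\to\pi$.

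## I. Introduction and the model

A BEC loaded into an OL supports solitons that branch off from edges of Bloch bands. Near an edge, the soliton is a Bloch wave under a broad envelope, which obeys the nonlinear Schrödinger (NLS) equation [1]. The position of the envelope is fixed by a pinning potential smaller than any power of the amplitude.

For a single Gross-Pitaevskii equation (GPE), the pinning was studied with a Melnikov integral [2] and by formal exponential asymptotics, in which the prefactor is computed numerically [3]. An exponentially small upper bound on the pinning barrier was proved for the discrete NLS equation [4]. Rigorous asymptotic formulas are known for the related problem of separatrix splitting in rapidly forced oscillators [5]. They contain a Stokes constant whose nonvanishing must be established separately.

In dual-core systems, solitons also undergo spontaneous symmetry breaking. This is well understood for uniform couplers [6] and double-well traps [7]. Gubeskys and Malomed [8] added a lattice to each core and found the symmetry-breaking bifurcations numerically. At the largest mismatch between the lattices, their computations showed a pseudo-bifurcation instead, and they later reported the same in two dimensions [9]. A computation cannot exclude a merger of the branches below its resolution, and we know of no proof of the effect or formula for the residual asymmetry. Our objective is to supply both, and to find how the true bifurcation disappears as $\Delta\to\pi$.

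The model is the attraction-attraction system of Ref. [8],

$$
\begin{aligned}
i\psi_t+\psi_{xx}+\varepsilon\cos(2x)\psi+|\psi|^2\psi+\kappa\phi&=0,\\
i\phi_t+\phi_{xx}+\varepsilon\cos(2x+\Delta)\phi+|\phi|^2\phi+\kappa\psi&=0,
\end{aligned}\tag{1}
$$

with $\varepsilon,\kappa>0$. We set $\Delta=\pi-2\theta$, shift $x$ by $\theta/2$, and seek solutions $\{\psi,\phi\}=\{u,v\}e^{-i\mu t}$. The cores are labeled by $\sigma=\pm1$, so that $U(x,1)=u$ and $U(x,-1)=v$. For real $U$,

$$
H_\theta U-U^3=\mu U,\qquad H_\theta U=-U_{xx}-\varepsilon\sigma\cos(2x+\sigma\theta)U-\kappa U(x,-\sigma).\tag{2}
$$

We write $H=H_0$. An integral with no differential includes the sum over $\sigma$. The norm, energy and asymmetry ratio are

$$
N=\int|U|^2=N_u+N_v,\qquad E=\langle U,H_\theta U\rangle-\tfrac12\int|U|^4,\qquad \Theta=\frac{|N_u-N_v|}{N}.
$$

A *ground state* is a minimizer of $E$ at fixed $N$.

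For every $\theta$, the model is invariant under $J_\pm U(x,\sigma)=U(\pm\pi/2-x,-\sigma)$. A soliton fixed by $J_+$ or $J_-$, up to a lattice translation, is called QS. It has $\Theta=0$. At $\theta=0$ there are two more symmetries: the reflection $x\to-x$ and the *glide* $GU(x,\sigma)=U(x-\pi/2,-\sigma)$.

The proofs build on several known ideas. Replacing a Fourier transform by its modulus is a tool of Refs. [10]. Side-band terms of the nonlinearity were separated for the discrete equation in Ref. [4]. Equation (11) below is a two-core analog of the Volterra equation derived formally in Ref. [3]. Sign-definiteness was used to show that a splitting constant is nonzero in Ref. [11].

Section II treats the linear problem. Section III reduces the small-norm problem to a function of one variable, with control of exponentially small terms. Section IV gives the results for $\Delta=\pi$ (Theorems 1 and 2), Section V treats the detuned system (Theorem 3), and Section VI concludes. Theorem 1 does not depend on Section III.

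## II. Linear spectrum

The glide doubles the Brillouin zone. Every square-integrable $U$ has a unique representation

$$
U=\sum_{n\in\mathbb Z}\sigma^n\int_{-2}^{2}F_n(q)e^{i(q+2n)x}dq,\qquad N=4\pi\int_{-2}^2\|F(q)\|_{\ell^2}^2dq.\tag{3}
$$

Even $n$ account for the Fourier transform of $(u+v)/2$, and odd $n$ for that of $(u-v)/2$. We put $F=0$ for $|q|>2$. The operator $H$ acts on $F(q)$ as the matrix

$$
(H(q)f)_n=[(q+2n)^2-(-1)^n\kappa]f_n-\tfrac{\varepsilon}{2}(f_{n+1}+f_{n-1}).\tag{4}
$$

Below, $c$ and $C$ are positive constants that may depend on $\varepsilon$ and $\kappa$.

**Lemma 1.** *Let $\varepsilon\ge0$ and $\kappa>0$. The lowest eigenvalue $\mu_0$ of $H(0)$ is simple, and $H(q)-\mu_0\ge cq^2$ for $|q|\le2$. For $q\neq0$, the entries of $(H(q)-\mu_0)^{-1}$ are nonnegative, and they are positive if $\varepsilon>0$. Moreover,*

$$
\|U\|_\infty^2\le C\|U\|_2\langle U,(H-\mu_0)U\rangle^{1/2}.\tag{5}
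$$

*Proof.* On $\pi$-periodic functions, $H$ has a simple lowest eigenvalue with an eigenfunction $P>0$, by the Perron-Frobenius theorem. Uniqueness gives $GP=P$, so this eigenvalue is $\mu_0$. Integration by parts yields

$$
\langle Pf,(H-\mu_0)Pf\rangle=\int P^2|f_x|^2+\frac\kappa2\int P(x,\sigma)P(x,-\sigma)|f(x,\sigma)-f(x,-\sigma)|^2.\tag{6}
$$

This implies (5). Identity (6) also holds on a period cell for Bloch functions, for which $Gf=e^{-iq\pi/2}f$. Its right-hand side is at least $c\|Gf-f\|^2=4c\sin^2(\pi q/4)\|f\|^2$, which gives the lower bound.

The off-diagonal entries of (4) are nonpositive, and the matrix is irreducible if $\varepsilon>0$. Hence $e^{-t(H(q)-\mu_0)}$ has the stated signs, and so does its integral over $t>0$. ∎

Near $q=0$, the lowest eigenvalue of $H(q)$ is therefore $\mu_0+\gamma q^2+O(q^4)$, with $\gamma>0$. Its normalized eigenvector $p(q)\ge0$ is analytic and satisfies $p_n(-q)=p_{-n}(q)$. We write $p=p(0)$, denote convolution in $n$ by $*$, and define

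$$
\chi=(p*p*p*p)_0,\qquad b=\sqrt{2\gamma/\chi},\qquad N_*=8\pi\gamma/\chi.\tag{7}
$$

At $\varepsilon=0$, $\gamma=\chi=1$ and $N_*=8\pi$.

## III. Analysis of soliton solutions

### A. The averaged equation

Let $S_\xi$ multiply $F(q)$ by $e^{-iq\xi}$. This operator shifts the envelope by $\xi$. It is unitary, preserves real functions and commutes with $H$, and $S_{\pi/2}=G$. For real $U$,

$$
\int(S_\xi U)^4=\sum_{j=-1}^{1}e^{-4ij\xi}Q_j(U),\qquad
Q_j=4\pi\!\!\int\limits_{q_1+\dots+q_4=4j}\!\![F(q_1)*\dots*F(q_4)]_{-2j}\,dq_1dq_2dq_3.\tag{8}
$$

Thus all pinning at $\theta=0$ comes from $Q_{\pm1}$. We first omit these terms. Critical points of the averaged energy $\bar E=\langle U,HU\rangle-Q_0/2$ at fixed norm satisfy

$$
(H(q)-\mu)F(q)=\int_{q_1+q_2+q_3=q}F(q_1)*F(q_2)*F(q_3)\,dq_1dq_2,\qquad |q|\le2.\tag{9}
$$

For small $\eta>0$, put

$$
\mu=\mu_0-\gamma\eta^2,\qquad \rho(q)=\sqrt{q^2+\eta^2},\qquad s(q)=\tfrac12\operatorname{sech}\frac{\pi q}{2\eta}.
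$$

Let $\Psi^0(q)=b\zeta(q)p(q)$, where $\zeta\ge0$ is a smooth even cutoff with small support, equal to 1 near $q=0$.

**Lemma 2.** *For small $\eta$, Eq. (9) has a real solution $F=s\Psi_\eta$, continuous in $\eta$, with $F_n(-q)=F_{-n}(q)$ and*

$$
|\Psi_\eta(q)-\Psi^0(q)|\le C\rho^{3/2},\qquad |q|\le 2.\tag{10}
$$

*Here $|f|$ is a norm equivalent to $[\sum(1+n^2)f_n^2]^{1/2}$. For $0<q\le2$, $\Psi_\eta(q)\to\Phi(q)$ as $\eta\to0$, where $\Phi$ is the unique continuous solution of*

$$
(H(q)-\mu_0)\Phi(q)=\!\!\int\limits_{\substack{q_1+q_2+q_3=q\\ q_i\ge0}}\!\!\Phi(q_1)*\Phi(q_2)*\Phi(q_3)\,dq_1dq_2,\qquad \Phi=\Psi^0+O(q^{3/2}).\tag{11}
$$

*This solution is real-analytic in $\varepsilon\geq0$. If $\varepsilon>0$, then $\Phi_n(q)>0$ for all $n$ and $0<q\le2$.*

*Proof. Step 1: fixed-point form.* Denote convolution in $q$ by $\star$. As $\int s(q)e^{iqx}dq=\eta\operatorname{sech}\eta x$, we have

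$$
s\star s\star s=\tfrac12\rho^2s,\qquad s\star s=\frac{q}{2\sinh(\pi q/2\eta)}.
$$

Hence $2s(q_1)s(q_2)s(q_3)/[\rho^2s(q)]$ is a probability density on the plane $q_1+q_2+q_3=q$. With $\mathbb E$ the corresponding average, Eq. (9) becomes

$$
\Psi=\mathcal T\Psi\equiv R(q)\,\mathbb E[\Psi(q_1)*\Psi(q_2)*\Psi(q_3)],\qquad R(q)=\tfrac12\rho^2(H(q)-\mu)^{-1}.
$$

By Lemma 1, $R$ is uniformly bounded. Near $q=0$,

$$
R(q)=(2\gamma)^{-1}p(q)\langle p(q),\cdot\rangle+O(\rho^2).\tag{12}
$$

Define $Z\ge0$ by $\sum|q_i|=|q|+2\eta Z$. Then $|q_i|\le|q|+\eta Z$ and $\rho(q_i)\le(1+Z)\rho(q)$. We need three properties of the average.

- (a) $\mathbb E[(1+Z)^ke^{2Z}]\le C_k$ for each $k$. Indeed, the density is at most $4\rho^{-2}e^{-\pi Z}$, and the set $\{Z\le z\}$ has area at most $C\rho^2(1+z)^2$.
- (b) The density of $q_1$ is at most $C\rho^{-1}\exp[-3(|q_1|-|q|)_+/\eta]$. This follows from the formula for $s\star s$.
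- (c) As $\eta/|q|\to0$, the law of $(q_i/q)$ tends in total variation to the uniform law on the simplex $t_i\ge0$, $\sum t_i=1$. The reason is that the densities converge almost everywhere.

We include $\eta=0$ by using this uniform law, with $Z=0$. Then $\Psi=\mathcal T\Psi$ is Eq. (11).

*Step 2: small terms.* Let $\Pi f=\chi^{-1}\langle p*p*p,f\rangle p$. This is a projection, and we choose the norm $|\cdot|$ so that $\|\Pi\|=1$. Note that $|f*g|\le C|f||g|$.

Write $\Psi=\Psi^0+w$, where $w$ is continuous on $[-2,2]$ and $w_n(-q)=w_{-n}(q)$. We use the norm

$$
\|w\|=\sup_q\frac{|w(q)|}{m(q)},\qquad m=\rho^{3/2}e^{M|q|},\qquad M\ge1,\quad M\eta\le1.
$$

Constants in Steps 2 and 3 are independent of $M$ and $\eta$.

The function $\langle p(q),\Psi^0(q_1)*\Psi^0(q_2)*\Psi^0(q_3)\rangle$ is smooth and even in $(q_1,q_2,q_3)$. It thus equals $b^3\chi+O(\sum q_i^2)$. By (7), (12) and (a), $|\mathcal T\Psi^0-\Psi^0|\le C\rho^2$, and hence

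$$
\|\mathcal T\Psi^0-\Psi^0\|\le CM^{-1/2}.
$$

The derivative of $\mathcal T$ at $\Psi^0$ is $T_0+T_1$, where

$$
T_0w=3\Pi\,\mathbb Ew(q_1),\qquad |T_1w(q)|\le C\rho\,\mathbb E[(1+Z)|w(q_1)|].
$$

By (b), $\mathbb Ee^{2M|q_1|}\le Ce^{2M|q|}/(M\rho)$. The Cauchy-Schwarz inequality and (a) then give $\|T_1\|\le CM^{-1/2}$. The terms quadratic and cubic in $w$ are uniformly bounded multilinear maps, by (a) and the inequality $e^{M\sum|q_i|}\le e^{M|q|}e^{2Z}$.

*Step 3: $1-T_0$ has a uniformly bounded inverse when $M\eta$ is small.* By (a) and (c), as $\eta/|q|\to0$,

$$
\frac{3\,\mathbb Em(q_1)}{m(q)}\le3\,\mathbb E\Big[\Big(\frac{\rho(q_1)}{\rho(q)}\Big)^{3/2}e^Z\Big]\longrightarrow 6\int_0^1(1-t)t^{3/2}dt=\frac{24}{35}.\tag{13}
$$

This settles the case $\eta=0$. For $\eta>0$, it bounds the left-hand side by $3/4$ when $|q|\ge L\eta$, with a fixed $L$. In this case $T_0$ is compact, so an a priori estimate suffices. Only the scalar component in the range of $\Pi$ needs attention.

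Suppose that there are even scalar functions $y_j$ with $\|y_j\|=1$, $\|y_j-3\mathbb Ey_j\|\to0$ and $M_j\eta_j\to0$. By (13), their norms are attained at $|q|\le L\eta_j$. In the variable $K=q/\eta_j$, the kernel of $\mathbb E$ is smooth, independent of $j$, and decays as in (b). A subsequence of $\eta_j^{-3/2}y_j$ therefore converges locally uniformly to an even function $y\neq0$, with $|y|\le(1+K^2)^{3/4}$ and $y=3\mathbb Ey$.

The inverse Fourier transform of $y(K)\operatorname{sech}(\pi K/2)$ is then a nonzero even $H^2$ function annihilated by $-\partial_X^2+1-6\operatorname{sech}^2X$. This is impossible, because the kernel of that operator is spanned by the odd function $\operatorname{sech}'X$.

*Step 4: existence and the limit.* Fix a large $M$, and then take $\eta$ small. Steps 2 and 3 and the contraction principle give a unique solution in a ball $\|w\|\le CM^{-1/2}$. It depends continuously on $\eta>0$ and satisfies (10).

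At $\eta=0$, estimate (13) shows that $\mathcal T$ itself contracts this ball, with constant at most $3/4$. Call its fixed point $\Phi$. Any two solutions of (11) agree near $q=0$ by (13), since $T_1$ and the nonlinear terms carry positive powers of $q$. They then agree on $[0,2]$ by Gronwall's inequality.

Along any sequence $\eta\to0$, put $e(q)=\limsup|\Psi_\eta(q)-\Phi(q)|$. This function has a finite norm in the weight with $\eta=0$. For fixed $q\ne0$, property (c) allows us to replace $R$ and $\mathbb E$ in the equation for $\Psi_\eta$ by their values at $\eta=0$, with an error $o(1)$. Fatou's lemma and the pointwise contraction estimates give $\|e\|\le\frac34\|e\|$. Hence $e=0$.

*Step 5: positivity and analyticity.* At $\eta=0$, the iterates $\mathcal T^k\Psi^0$ are nonnegative by Lemma 1, so $\Phi\ge0$. If $\Phi(q/3)\ne0$, the right-hand side of (11) is nonzero. Lemma 1 then makes every $\Phi_n(q)$ positive when $\varepsilon>0$. As $\Phi(0)=bp$, positivity spreads to all of $(0,2]$.

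The contraction estimates persist for complex $\varepsilon$ near any given $\varepsilon\ge0$. The iterates are analytic in $\varepsilon$, and so is their uniform limit. ∎

Let $U_\eta$ be the real even function corresponding to $F=s\Psi_\eta$. By (3) and (10), its norm is $N=4b^2\eta\,[1+O(\eta^{3/2})]$. Thus all small norms are attained, and

$$
\tau\equiv e^{-\pi/\eta}=e^{-N_*/N}[1+o(1)].\tag{14}
$$

### B. The pinning potential

The solution of (11) defines the constants that appear in the results:

$$
\begin{gathered}
C_n=4\pi\int_0^2[\Phi(q)*\Phi(2-q)]_n\,dq,\qquad \mathcal A=2C_{-1},\qquad \mathcal D=C_0-C_{-2},\\
\mathcal B=4\pi\!\!\int\limits_{\substack{q_1+\dots+q_4=4\\0\le q_i\le2}}\!\![\Phi(q_1)*\dots*\Phi(q_4)]_{-2}\,dq_1dq_2dq_3.
\end{gathered}\tag{15}
$$

By Lemma 2, **$\mathcal A>0$ and $\mathcal B>0$ for all $\varepsilon,\kappa>0$.**

Put $\|V\|_\eta^2=\langle V,(H-\mu)V\rangle$, and fix a small $\delta>0$. Consider the *tube* of real functions $U$ with $N(U)=N(U_\eta)$ and

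$$
\inf_\xi\|U-S_\xi U_\eta\|_\eta<\delta\eta^{3/2}.
$$

Solutions of (2) in this tube, with any chemical potential, will be called *fundamental solitons*. They are the solitons whose envelope is close to a single sech pulse.

We use two standard facts about the cubic NLS equation.

- The form $\int(a'^2+a^2-6a^2\operatorname{sech}^2X)dX$ is $H^1$-coercive for $a$ orthogonal to $\operatorname{sech}$ and $\operatorname{sech}'$. With 6 replaced by 2, it is coercive for $a\perp\operatorname{sech}$ [12].
- Minimizing sequences of the NLS energy at fixed norm converge in $H^1$ to the sech soliton, up to translations and phases [13].

**Lemma 3.** *Fix $\Lambda>0$, and let $\theta=\vartheta\tau$ with $|\vartheta|\le\Lambda$. For small $\eta$ there is a smooth curve $U(\xi)$ in the tube, with energy $W(\xi)$, such that the fundamental solitons are exactly the $U(\xi)$ with $W'(\xi)=0$. Up to a phase, the ground states correspond to the global minima of $W$. Further,*

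$$
W=W_0+\tau^2[-\mathcal B\cos4\xi+\varepsilon\vartheta\mathcal D\sin2\xi+o(1)],\qquad N_u-N_v=\tau[\mathcal A\cos2\xi+o(1)].\tag{16}
$$

*Here $W_0$ does not depend on $\xi$. The remainders vanish uniformly as $\eta\to0$, together with any fixed number of derivatives in $\xi$ and $\vartheta$. Finally, $U(\pm\pi/2-\xi)=J_\pm U(\xi)$, and $x\to-x$ corresponds to $(\xi,\vartheta)\to(-\xi,-\vartheta)$.*

*Proof. Step 1: envelopes.* By (5), $\|V\|_2\le C\eta^{-1}\|V\|_\eta$ and $\|V\|_\infty^2\le C\eta^{-1}\|V\|_\eta^2$. In the rescaled variable $\eta^{-3/2}V$, the functionals $\eta^{-1}N$ and $\eta^{-3}\int V^4$ are therefore uniformly bounded forms. So are the $\eta^{-3}Q_j$, which by (8) are Fourier coefficients in $\xi$.

Let $\|V\|_\eta\le C\eta^{3/2}$. Denote the lowest-band part of its transform at $|q|\le\sqrt\eta$ by $\hat a(q/\eta)p(q)$, and put $a(X)=\int\hat a(K)e^{iKX}dK$. By Lemma 1, the remaining part $V^r$ obeys the improved bound $\|V^r\|_2^2\le C\eta^{-1}\|V^r\|_\eta^2$. Expanding the lowest eigenvalue and $p(q)$ at $q=0$, we obtain

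$$
\begin{gathered}
\eta^{-3}\|V\|_\eta^2=2\gamma\|a\|_{H^1}^2+\eta^{-3}\|V^r\|_\eta^2+o(1),\qquad \eta^{-1}N=2\|a\|_2^2+o(1),\\
\eta^{-3}Q_0=2\chi\int a^4dX+o(1),\qquad \eta^{-3}Q_{\pm1}=o(1).
\end{gathered}\tag{17}
$$

The last relation holds because four momenta of size at most $\sqrt\eta$ cannot sum to $\pm4$. All these relations are uniform, so they extend to the associated multilinear forms.

By (10), the envelope of $U_\eta$ tends to $b\operatorname{sech}X$. For $Y=\partial_\xi S_\xi U_\eta|_{\xi=0}$, the envelope of $Y/\eta$ tends to $-b\operatorname{sech}'X$. In both cases the remaining part is negligible. Hence, by (17) and the first NLS fact, the Hessian of $\bar E-\mu N$ at $U_\eta$ is at least $c\|V\|_\eta^2$ for $V\perp U_\eta,Y$.

A ground state $U$ is real up to a phase (see Section IV A). Comparing its energy with that of $U_\eta$ and using (5) gives $\|U\|_\eta\le C\eta^{3/2}$. By (17), the envelopes of ground states form an NLS minimizing sequence, and their remaining parts are negligible. So, for small $\eta$, all ground states lie in the tube, up to a phase.

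*Step 2: reduction.* By the implicit function theorem, each element of the tube is uniquely written as $S_\xi(U_\eta+V)$ with small $V\perp Y$. In these coordinates $E=\bar E+E^{\rm pin}$, both evaluated at $U_\eta+V$, where

$$
E^{\rm pin}(U)=-\operatorname{Re}\big[e^{-4i\xi}Q_1(U)\big]+\varepsilon\int[\sin\theta\sin2x+(1-\cos\theta)\sigma\cos2x](S_\xi U)^2.
$$

This is a trigonometric polynomial in $\xi$, whose coefficients are $o(1)$ in the rescaled variables. For each $\xi$, the energy thus has a unique critical point on the slice $\{V\perp Y,\ N\text{ fixed}\}$, and it is a nondegenerate minimum. This point defines $U(\xi)$. The statements about critical points, ground states and symmetries follow from its uniqueness.

If $g$ bounds the gradient of $E^{\rm pin}$ at $U_\eta$ in the norm dual to $\|\cdot\|_\eta$, then

$$
\|V\|_\eta\le Cg,\qquad W=\bar E(U_\eta)+E^{\rm pin}(U_\eta)+O(g^2).\tag{18}
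$$

*Step 3: the size of $g$.* By (10), $|F(q)|\le Ce^{-\pi|q|/2\eta}$. The gradient of $Q_{\pm1}$ at momentum $q$ involves three momenta with sum $q\pm4$, so it is bounded by $Ce^{-\pi(4-|q|)/2\eta}$. Multiplication by $\sigma$ or $\sin2x$ shifts $q$ by $\pm2$, so it maps $S_\xi U_\eta$ to a function whose transform is bounded by $Ce^{-\pi(2-|q|)/2\eta}$.

The squared dual norm of a function with transform $f$ is at most $C\int|f|^2\rho^{-2}dq$, and

$$
\int_{-2}^2e^{-\pi(2-|q|)/\eta}\rho^{-2}dq\le C\eta.
$$

The term with $1-\cos\theta$ has a gradient $O(\tau^2\eta^{-1/2})$, and its value is independent of $\xi$. Therefore $g\le C\eta^{1/2}\tau$, and the error in $W$ is $O(\eta\tau^2)$. Likewise, $V$ changes $N_u-N_v=\int\sigma U^2$ by at most $C\eta^{1/2}\|V\|_\eta+\|V\|_2^2=O(\eta\tau)$.

The equations on the slice are analytic, and these bounds hold for $\xi$ and $\vartheta$ in a fixed complex neighborhood of their ranges. Cauchy's estimates give the same bounds for derivatives.

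*Step 4: leading terms.* We have $s(q)e^{\pi|q|/2\eta}\le1$, with limit 1 for $q\ne0$. Lemma 2 and dominated convergence give

$$
\begin{gathered}
Q_{\pm1}(U_\eta)=\tau^2[\mathcal B+o(1)],\qquad \int\sigma(S_\xi U_\eta)^2=\tau[\mathcal A+o(1)]\cos2\xi,\\
\int e^{2ix}(S_\xi U_\eta)^2=\tau\big[(C_0+o(1))e^{2i\xi}+(C_{-2}+o(1))e^{-2i\xi}\big].
\end{gathered}
$$

In the second formula, the contributing pairs have $(q_1+q_2,n_1+n_2)=\pm(2,-1)$. In the third they have $(-2,0)$ or $(2,-2)$. Substitution in (18) proves (16). ∎

### C. Soliton stability

**Lemma 4.** *In the setting of Lemma 3, a fundamental soliton with $W''>0$ is orbitally stable in $H^1$. If $W''<0$, the linearization of (1) has a real eigenvalue $\lambda>0$, and*

$$
\lambda^2=[1+o(1)]\,2\gamma|W''|/N.\tag{19}
$$

*Proof.* Let $U=U(\xi)$ have chemical potential $\mu'$. Then $\mu'=\mu+o(\eta^2)$. Put $L_\pm=H_\theta-\mu'-(2\pm1)U^2$. We have $L_-U=0$, and (17) shows that $L_-$ is uniformly coercive in $\|\cdot\|_\eta$ on $U^\perp$.

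Write $w\perp U$ as $w=t\,\partial_\xi U+w_1$, with $w_1$ tangent to the slice. The cross term in the Hessian vanishes, because $U(\xi)$ is critical on every slice. Thus

$$
\langle L_+w,w\rangle=\tfrac12t^2W''+\langle L_+w_1,w_1\rangle,\qquad \langle L_+w_1,w_1\rangle\ge c\|w_1\|_\eta^2.
$$

If $W''>0$, the Hessian of $E$ at fixed $N$ is coercive modulo the phase. This implies orbital stability [12,14].

If $W''<0$, we use the variational principle [15]

$$
-\lambda^2=\min_{w\perp U}\frac{\langle L_+w,w\rangle}{\mathcal M(w)},\qquad \mathcal M(w)=\langle L_-^{-1}w,w\rangle=\max_{z\perp U}[2\langle w,z\rangle-\langle L_-z,z\rangle].
$$

The function $a=b\operatorname{sech}X$ satisfies $(-\partial_X^2+1-2\operatorname{sech}^2X)(Xa)=-2a'$. Applying (17) to the maximum therefore gives $\mathcal M(\partial_\xi U)=[1+o(1)]N/(4\gamma)$.

A negative quotient requires $\|w_1\|_\eta^2\le Ct^2|W''|$. Then $\mathcal M(w_1)\le C\eta^{-4}t^2\tau^2$, which is negligible. So the minimum equals $1+o(1)$ times the value at $w_1=0$, and this is (19). ∎

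## IV. Results (the largest mismatch)

### A. Ground states with an arbitrary norm

**Theorem 1.** *Let $\Delta=\pi$ and $\varepsilon,\kappa,N>0$.*

*(i) Ground states exist and form an orbitally stable set. Up to a phase and a power of $G$, each of them is positive and even, and the Fourier transforms of $u+v$ and $u-v$ are strictly positive. In particular, $\Theta>0$ for every ground state.*

*(ii) At fixed $\varepsilon$ and $N$, ground states satisfy*

$$
\lim_{\kappa\to\infty}\kappa\,\Theta=\varepsilon\,\frac{8\pi/N}{\sinh(8\pi/N)}.\tag{20}
$$

*Proof. Existence.* This part is valid for any $\theta$, with the corresponding $P$ and $\mu_0$. Let $e(N)$ be the infimum of $E$ at norm $N$. For a trial function $Pf(x)$ with an envelope of large width $l$, identity (6) gives $E-\mu_0N\le Cl^{-2}-cl^{-1}$. Hence $e(N)<\mu_0N$, and $\int|U|^4$ stays away from zero along minimizing sequences.

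Multiplication of $U$ by $\sqrt r$ then shows that $e(rN)<re(N)$ for $r>1$, which is strict subadditivity. Concentration-compactness gives compactness of minimizing sequences up to lattice translations, and thus existence and orbital stability [13].

Since $E(|U|)\le E(U)$, the maximum principle and the equality case show that a ground state is positive up to a constant phase. Its chemical potential satisfies $\mu N=E-\frac12\int U^4<\mu_0N$, so it decays exponentially.

*Asymmetry.* Now let $\theta=0$, and write

$$
U=\sum_{j=0,1}\sigma^j\int_{\mathbb R}\hat U(k,j)e^{ikx}dk.
$$

The transform $\hat U$ is continuous and integrable on the group $\Gamma=\mathbb R\times\mathbb Z_2$. With $\star$ now the convolution on $\Gamma$,

$$
\frac{E}{4\pi}=\int_\Gamma[k^2-(-1)^j\kappa]|\hat U|^2-\varepsilon\operatorname{Re}\int_\Gamma\overline{\hat U(k+2,j+1)}\,\hat U(k,j)-\tfrac12(\hat U\star\hat U\star\hat U\star\hat U)(0,0).\tag{21}
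$$

Let $U^\#$ be the real even function with transform $f=|\hat U|$. It has the same norm as $U$. By the triangle inequality, neither of the last two terms of (21) increases when $U$ is replaced by $U^\#$. Hence $U^\#$ is a ground state, and both terms are unchanged. The stationary equation for $U^\#$ reads

$$
[k^2-(-1)^j\kappa-\mu]f=\tfrac\varepsilon2[f(k+2,j+1)+f(k-2,j+1)]+f\star f\star f.
$$

Thus $f>0$ wherever either term on the right is positive. As $U>0$, we have $f>0$ near $(0,0)$. The cubic term spreads positivity to $\mathbb R\times\{0\}$, and the lattice term spreads it to $\mathbb R\times\{1\}$.

The phase $z=\hat U/f$ is therefore continuous on $\Gamma$, with $z(0)=1$ and $z(-g)=\overline{z(g)}$. Equality in the quartic term requires

$$
z(g_1)z(g_2)z(g_3)=z(g_1+g_2+g_3)\quad\text{for all }g_i\in\Gamma.
$$

So $z$ is a character, $z=\sigma_0^je^{-ikx_0}$ with $\sigma_0=\pm1$. Equality in the lattice term requires $\sigma_0e^{2ix_0}=1$. Hence $U=G^\ell U^\#$ for an integer $\ell$, and

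$$
|N_u-N_v|=8\pi\int_{\mathbb R} f(k,0)f(k,1)\,dk>0.
$$

*Strong coupling.* Multiply the equation for $u$ by $v$ and the equation for $v$ by $u$, subtract, and integrate. This gives

$$
\kappa(N_u-N_v)=2\varepsilon\int uv\cos2x\,dx+\int uv(u^2-v^2)\,dx.\tag{22}
$$

Also,

$$
E+\kappa N=\int\big[u_x^2+v_x^2+\kappa(u-v)^2-\varepsilon(u^2-v^2)\cos2x-\tfrac12(u^4+v^4)\big]dx.
$$

Compare a ground state with $u=v=u_0\equiv\sqrt2\,(N/8)\operatorname{sech}(Nx/8)$. As $\kappa\to\infty$, it follows that $u$ and $v$ are bounded in $H^1$, that $u-v\to0$ in $L^2$, and that each component is an NLS minimizing sequence at norm $N/2$. By (i) we may take them even, so both tend to $u_0$ in $H^1$. The right-hand side of (22) tends to $2\varepsilon\int u_0^2\cos2x\,dx$, which gives (20). ∎

The asymmetry argument uses only the signs in (21). It applies equally to any ground state of the two-dimensional attractive model of Ref. [9] with mismatch $(\pi,0)$ or $(\pi,\pi)$.

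### B. The pseudo-bifurcation at small norms

**Theorem 2.** *Let $\Delta=\pi$ and $\varepsilon,\kappa>0$. For small $N$ there are exactly two fundamental solitons, up to powers of $G$. One is asymmetric and orbitally stable, and is the unique ground state up to these symmetries and a phase. The other is QS and linearly unstable, with growth rate $\lambda$. As $N\to0$,*

$$
\Theta\sim\frac{\mathcal A}{N}e^{-N_*/N},\qquad E_{\rm qs}-E_{\rm a}\sim2\mathcal B\,e^{-2N_*/N},\qquad \lambda\sim\sqrt{\frac{32\gamma\mathcal B}{N}}\,e^{-N_*/N}.\tag{23}
$$

*The constants, defined by (7) and (15), are strictly positive.*

*Proof.* At $\theta=0$, the function $W$ is even and $\pi/2$-periodic, so all multiples of $\pi/4$ are critical points. By (16), $\tau^{-2}(W-W_0)\to-\mathcal B\cos4\xi$ in $C^2$, with $\mathcal B>0$. Thus there are no other critical points. The minimum is at $\xi=0$. The maximum is at $\xi=\pi/4$, where $J_+U=U$ and $W''\sim-16\mathcal B\tau^2$. The claims now follow from (14) and Lemmas 3 and 4. ∎

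In a weak lattice, $\mathcal A$ can be found explicitly. At $\varepsilon=0$, $\Phi_n=\sqrt2\,\delta_{n0}$. To first order in $\varepsilon$, write $\Phi_{-1}=\varepsilon y(t)/[\sqrt2(t^2+2\kappa)]$ with $t=2-q$. Differentiating (11) twice gives

$$
y''=\frac{6y}{t^2+2\kappa},\qquad y(2)=1,\quad y'(2)=0,
$$

and $\mathcal A=-\frac83\pi\varepsilon y'(0)+O(\varepsilon^2)$. An even solution of this equation is

$$
\tfrac32t^2+2\kappa+\frac{3t(t^2+2\kappa)}{2\sqrt{2\kappa}}\arctan\frac{t}{\sqrt{2\kappa}}.
$$

Its Wronskian with $y$ determines $y'(0)$, so that

$$
\mathcal A=\frac{4\pi\varepsilon}{\kappa}\left[3+\frac{6+\kappa}{\sqrt{2\kappa}}\arctan\sqrt{\frac2\kappa}\right]+O(\varepsilon^2).\tag{24}
$$

For large $\kappa$, the leading term becomes $16\pi\varepsilon/\kappa$. This agrees with the small-$N$ limit of (20), which was derived independently.

## V. Bifurcations in systems with a detuned mismatch

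According to (16), a detuning from $\Delta=\pi$ adds a pinning term of order $\theta\tau$. It competes with the term of order $\tau^2$ that sustains the asymmetry, so an exponentially small detuning can change the ground state.

**Theorem 3.** *For each $\kappa>0$, $\mathcal D>0$ at small $\varepsilon$, and $\mathcal D$ has at most finitely many zeros in any bounded interval of $\varepsilon\ge0$. Suppose that $\varepsilon>0$ and $\mathcal D\ne0$, and fix $\Lambda'>1$. For small $N$ there is a threshold*

$$
\theta_c(N)\sim\frac{4\mathcal B}{\varepsilon|\mathcal D|}\,e^{-N_*/N}\tag{25}
$$

*with the following properties.*

*(i) If $|\theta|<\theta_c$, there are exactly four fundamental solitons per lattice period. Two are QS and linearly unstable. The other two are asymmetric, orbitally stable ground states, mapped into each other by $J_\pm$. Uniformly in $|\theta|<\theta_c$, their asymmetry ratio is*

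$$
\Theta=[1+o(1)]\,\frac{\mathcal A}{N}e^{-N_*/N}\sqrt{1-\theta^2/\theta_c^2}.\tag{26}
$$

*(ii) At $|\theta|=\theta_c$, the asymmetric pair merges with one of the QS solitons in a supercritical pitchfork.*

*(iii) If $\theta_c<|\theta|\le\Lambda'\theta_c$, the two QS solitons are the only fundamental ones per period. One is the ground state and is orbitally stable. The other is linearly unstable.*

*Proof.* At $\varepsilon=0$, $C_0=16\pi$ and $C_{-2}=0$. The first assertion follows from the analyticity in Lemma 2.

Apply Lemma 3 with a sufficiently large $\Lambda$. The function $W$ is even about $\xi=\pm\pi/4$. It is therefore a smooth function of $t=\sin2\xi\in[-1,1]$, and its $C^2$ norm in $t$ is controlled by its $C^4$ norm in $\xi$. Since $-\cos4\xi=2t^2-1$, Eq. (16) yields

$$
W'(\xi)=2\tau^2\cos2\xi\;h(t,\vartheta),\qquad h=4\mathcal Bt+\varepsilon\mathcal D\vartheta+o(1)\quad\text{in }C^1.
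$$

The function $h$ is odd in $(t,\vartheta)$, strictly increasing in $t$, and strictly monotone in $\vartheta$. It has a root $t_*(\vartheta)\in(-1,1)$ exactly when $|\vartheta|<\vartheta_c$, where $\vartheta_c\to4\mathcal B/(\varepsilon|\mathcal D|)$. Put $\theta_c=\vartheta_c\tau$.

The root gives two critical points per period, at which $W''=4\tau^2h_t\cos^22\xi>0$. The only other critical points are the QS ones, $\xi=\pm\pi/4$, at which $W''=\mp4\tau^2h(\pm1,\vartheta)$. Both of these values are negative for $|\vartheta|<\vartheta_c$. Exactly one of them changes sign, transversally, when $t_*$ reaches an endpoint. Lemmas 3 and 4 now give the counts, the ground states and the stability statements.

The difference $N_u-N_v$ vanishes at $\xi=\pm\pi/4$. The $C^1$ form of (16) thus gives $N_u-N_v=\tau[\mathcal A+o(1)]\cos2\xi$ uniformly. Finally, $t_*(0)=0$, $|t_*(\vartheta_c)|=1$ and $|t_*'|=[1+o(1)]/\vartheta_c$. Hence $1-t_*^2=[1+o(1)](1-\vartheta^2/\vartheta_c^2)$, which proves (26). ∎

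The threshold varies continuously along the family of small solitons. For each $\Delta\neq\pi$ sufficiently close to $\pi$, a true bifurcation therefore occurs at a small norm $N_c$ with $\theta_c(N_c)=|\pi-\Delta|/2$. By (25), any such norm satisfies

$$
\frac{N_*}{N_c}=\ln\frac{8\mathcal B}{\varepsilon|\mathcal D|\,|\pi-\Delta|}+o(1),\qquad \Delta\to\pi.\tag{27}
$$

## VI. Conclusion

In the attractive dual-core system with $\Delta=\pi$, no choice of the norm, coupling constant or nonzero lattice depth equalizes the populations of a ground state. This establishes the pseudo-bifurcation reported in Ref. [8]. The residual asymmetry is exponentially small at small norms, Eq. (23), and decays algebraically at strong coupling, Eq. (20). When $\mathcal D\ne0$, the pseudo-bifurcation is the limit of a supercritical pitchfork whose critical norm tends to zero logarithmically, Eq. (27).

Several questions remain open. Uniqueness of the ground state and instability of the fundamental QS soliton have been proved only for small norms. At other norms, Theorem 1 shows that no QS soliton minimizes the energy. Theorem 3 covers detunings up to any fixed multiple of the threshold, and we have not excluded isolated zeros of $\mathcal D$. The repulsive system, whose solitons lie in finite bandgaps, lacks the positivity used here and needs a different argument.
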